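# Tractor beams, pressor beams, and stressor beams without exotic matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** In general relativity one can design a metric first and work out its source afterwards. Santiago, Schuster and Visser used this method to turn Natário's warp drives into tractor, pressor and stressor beams, and found that all of their beams violate the null energy condition. We keep their class of metrics and their definition of force, but allow the space-time to have a mass $M$. Every smooth, compactly supported force history $F(t,z)$, of either sign and any size, is then produced exactly by a space-time that is Schwarzschild outside a ball and satisfies the null, weak, strong and dominant energy conditions everywhere.

We also find what this costs. The dominant energy condition implies $\int|F|\,dz\le Mc^2$, and the constant is optimal for both tractors and pressors. Adding the strong energy condition forces $F$ to decay like $1/t$, and this rate is optimal. Finally, no mass is enough for a steady beam: a time-independent flow obeying the null energy condition must be spherically symmetric.

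**Keywords:** tractor beams; pressor beams; stressor beams; Natário space-times; energy conditions.

## 1 Introduction

Traversable wormholes [2] and warp drives [3, 4] are the best known products of metric engineering. Both are usually judged by the classical point-wise energy conditions: null, weak, strong and dominant (NEC, WEC, SEC, DEC). Santiago, Schuster and Visser [1] added tractor beams to this list. They gave Natário's warp flows a beam-like shape and computed the force on a target. They concluded that violation of the NEC, and hence of all four conditions, is unavoidable.

Their argument integrates over a spatial slice and discards a surface term at infinity. That surface term is the mass. We retain it, stay within the same unit-lapse, flat-slice class, and establish four results.

1. **Any force is possible.** Every compactly supported force history can be produced with all four energy conditions satisfied (Theorem 4).
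2. **Force times length costs mass.** The DEC gives $\int|F|\,dz\le M$, with optimal constant (Theorems 1 and 5).
3. **Force times duration costs mass.** The DEC and SEC give $|F|\le 3M/t$ for a space-time existing at all $t>0$, with optimal power of $t$ (Theorems 1 and 5).
4. **Steady beams are impossible at any mass.** We classify the time-independent flows that obey the NEC (Theorem 2).

The no-go results in items 2–4 assume neither axial symmetry nor a factorized profile.

The general NEC argument for warp drives is in [5]. Mass was included in [6], where the moving zero-vorticity bubbles considered still violate the NEC. Further no-go theorems appear in [7]. The least negative energy of a zero-expansion bubble was found in [8], and an obstruction to static hollow cores, assuming spherical symmetry, in [9].

The idea of letting a background pay for a warp field is not new. Fuchs et al. [10] did this numerically with a massive shell, outside the unit-lapse, flat-slice class. Garattini and Zatrimaylov [11] used black hole and de Sitter backgrounds. In the latter they obtained non-negative density, and the NEC up to a total divergence. Our background is an expanding dust ball [12]. It has two useful properties: it leaves the net force exactly unchanged, and it allows all four conditions to hold point-wise.

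## 2 What it takes to move things

We set $G=c=1$ and follow the conventions of [1]. The beam points along $z$, and the target is a test body to the right of the generator. The net force is

$$F(t,z)=\int_{\mathbb R^2}T_{zz}\,dx\,dy. \tag{2.1}$$

A tractor has $F<0$ and a pressor has $F>0$. A stressor has a $T_{zz}$ that varies strongly across the target.

Let $\rho$, $f$ and $T$ be the energy density, flux vector and $3\times3$ stress matrix seen by an observer with 4-velocity $n$. Write $\|\cdot\|$ for the operator norm. The NEC implies $\rho+e\cdot Te\ge0$ for every unit vector $e$. The DEC implies $|f|\le\rho$ and $\|T\|\le\rho$ [13].

For a sufficient condition, define

$$\Delta=\min\left\{\rho-\|T\|,\ \tfrac12(\rho+\operatorname{tr}T)\right\}-2|f|. \tag{2.2}$$

Take causal vectors $n+a$ and $n+b$, where $a,b$ are spatial and $|a|,|b|\le1$. Contracting the stress-energy tensor with them gives

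$$\rho+f\cdot(a+b)+a\cdot Tb\ \ge\ \Delta .$$

Contracting its trace reverse twice with $n+a$ gives

$$\tfrac12(1-|a|^2)(\rho+\operatorname{tr}T)+|a|^2\rho+a\cdot Ta+2f\cdot a\ \ge\ \Delta .$$

So $\Delta\ge0$ implies the DEC and the SEC, and with them the WEC and the NEC.

## 3 Natário's warp field with mass

### 3.1 Kinematics

On $(t_1,t_2)\times\mathbb R^3$ take

$$ds^2=-dt^2+|dx-v(t,x)\,dt|^2, \tag{3.1}$$

with a smooth flow $v$. The Eulerian observers have $n=D_t=\partial_t+v\cdot\nabla$.

Write $(\nabla v)_{ij}=\partial_jv_i$, and let $K$ and $\Omega$ be its symmetric and antisymmetric parts. Put

$$\theta=\operatorname{tr}K,\qquad \Pi=K-\theta I,\qquad \omega=\nabla\times v,\qquad \sigma(X)=\tfrac12\left[(\operatorname{tr}X)^2-\operatorname{tr}(X^2)\right].$$

The Schwarzschild solution has the Painlevé–Gullstrand flow $v_M=\pm\sqrt{2M/r}\,\hat r$. We say that a flow *has mass* $M\ge0$ if, for some $\delta>0$ and locally uniformly in $t$,

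$$\nabla^j(v-v_M)=O(r^{-1/2-\delta-j})\quad(j\le2),\qquad \nabla^j\partial_tv=O(r^{-2-\delta-j})\quad(j\le1). \tag{3.2}$$

Thus $M$ is the Schwarzschild parameter of the far field, as in [6]. It is not the ADM surface integral of the flat slices. The Gaussian and bump-function beams of [1] have $M=0$.

### 3.2 Stress-energy tensor

For the metric (3.1) the Einstein equations give [1, 5]

$$8\pi\rho=\sigma(K),\qquad 16\pi f=\nabla\times\omega, \tag{3.3}$$

$$8\pi T=\mathcal L_nK+\theta K-2K^2-\left(D_t\theta+\tfrac12\theta^2+\tfrac12\operatorname{tr}(K^2)\right)I .$$

Since $\mathcal L_nK=D_tK+2K^2+[K,\Omega]$, the stress can be written as

$$8\pi T=D_t\Pi+\theta\Pi+[K,\Omega]+8\pi\rho\,I. \tag{3.4}$$

Here $2[K,\Omega]=(\nabla v)^{\mathsf T}\nabla v-\nabla v\,(\nabla v)^{\mathsf T}$. Because $v_M$ is a vacuum flow, (3.2) makes $\rho$ and $T$ of order $r^{-3-\delta}$, and so integrable.

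Now split $v=(v_\perp,v_z)$ and define

$$p=\partial_zv_\perp,\qquad q=\nabla_\perp v_z,\qquad \theta_\perp=\nabla_\perp\cdot v_\perp .$$

Then $p-q=\omega\times\hat z$, and

$$\Pi_{zz}=-\theta_\perp,\qquad \Pi_{z\perp}=\tfrac12(p+q),\qquad [K,\Omega]_{zz}=\tfrac12(|p|^2-|q|^2), \tag{3.5}$$

$$8\pi\rho=\theta_\perp\partial_zv_z+\det(\nabla_\perp v_\perp)-\tfrac14\omega_z^2-\tfrac14|p+q|^2. \tag{3.6}$$

## 4 Generic beams

Throughout this section the flow has mass $M$ and is otherwise arbitrary.

### 4.1 Force

By (3.4) and (3.5),

$$8\pi T_{zz}=-\partial_t\theta_\perp-\nabla\cdot(\theta_\perp v)+\tfrac12(|p|^2-|q|^2)+8\pi\rho .$$

Insert (3.6) and the two identities

$$\nabla\cdot(\theta_\perp v)=\nabla_\perp\cdot(\theta_\perp v_\perp+v_zp)+\theta_\perp\partial_zv_z-p\cdot q,$$

$$2\det(\nabla_\perp v_\perp)=\nabla_\perp\cdot\big(\theta_\perp v_\perp-(v_\perp\cdot\nabla_\perp)v_\perp\big).$$

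This gives

$$8\pi T_{zz}=\tfrac14Q-\nabla_\perp\cdot J, \tag{4.1}$$

where

$$Q=(p-q)\cdot(p+3q)-\omega_z^2,$$

$$J=\partial_tv_\perp+v_zp+\tfrac12\theta_\perp v_\perp+\tfrac12(v_\perp\cdot\nabla_\perp)v_\perp .$$

Since $J=O(r^{-2})$, its divergence integrates to zero over each plane. Hence

$$F(t,z)=\frac1{32\pi}\int_{\mathbb R^2}Q\,dx\,dy. \tag{4.2}$$

For the factorized flows of [1] this reduces to their narrow-beam formula. Note that $Q$ vanishes wherever $\omega$ does.

### 4.2 Eulerian energy density

As in [1, 5], we use

$$\sigma(K)=\tfrac12\nabla\cdot\big(\theta v-(v\cdot\nabla)v\big)-\tfrac14|\omega|^2 .$$

By (3.2), the vector field under the divergence is $4M\hat r/r^2+O(r^{-2-\delta})$. Therefore

$$\int\rho\,d^3x=M-\frac1{32\pi}\int|\omega|^2\,d^3x. \tag{4.3}$$

For $M=0$ this is the obstruction found in [1]. For $M>0$ it leaves room for vorticity, and so for a force.

### 4.3 Flux

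Consider the vector field

$$Z=2\,\omega\times\nabla v_z+\omega_z\,\omega-\tfrac12|\omega|^2\hat z .$$

Since $p-q=(\omega_y,-\omega_x)$, we have $Z_z=-Q/2$.

The first term of $Z$ has divergence $2(\nabla\times\omega)\cdot\nabla v_z$. The other two together have divergence

$$(\nabla\times\omega)\cdot(\omega\times\hat z)=(\nabla\times\omega)\cdot(\partial_zv-\nabla v_z).$$

Thus $\nabla\cdot Z=32\pi f\cdot K\hat z$. As $Z=O(r^{-3-\delta})$, we can integrate over either half-space and use (4.2):

$$F(t,z_0)=-2\int_{z<z_0}f\cdot K\hat z\,d^3x=2\int_{z>z_0}f\cdot K\hat z\,d^3x .$$

Averaging the two expressions gives

$$|F(t,z_0)|\le\int|f|\,\|K\|\,d^3x. \tag{4.4}$$

### 4.4 Dominant and strong energy conditions

Assume the DEC. Then $|T_{zz}|\le\rho$, and (4.3) gives $\int|F|\,dz\le M$.

Now assume the SEC as well. We use the focusing argument of Natário [4], on a time interval that may be finite. The trace of (3.4) gives

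$$D_t\theta=-\operatorname{tr}(K^2)-4\pi(\rho+\operatorname{tr}T)\le-\tfrac13\theta^2 .$$

The flow is bounded on compact time intervals, so every Eulerian world-line spans $(t_1,t_2)$. Since $\theta$ cannot diverge along it inside this interval,

$$|\theta|\le\frac3\tau,\qquad \tau=\min\{t-t_1,\ t_2-t\}.$$

Also $\rho\ge0$ implies $\|K\|^2\le\operatorname{tr}(K^2)\le\theta^2$, and in general $8\pi\rho\le\theta^2/3$. Combining these with $|f|\le\rho$, (4.3) and (4.4) proves the following.

**Theorem 1.** *A flow of mass $M$ that obeys the DEC satisfies*

$$\int_{\mathbb R}|F(t,z)|\,dz\le M. \tag{4.5}$$

*If it also obeys the SEC, then*

$$|F(t,z)|\le\frac{3M}{\tau},\qquad |T_{zz}|\le\rho\le\frac{3}{8\pi\tau^2}. \tag{4.6}$$

The last inequality has two consequences for beams obeying all four conditions. Their cross-sectional area is at least $8\pi\tau^2|F|/3$, so a strong, long-lasting beam must be wide. And a flow with any matter in it cannot be defined for all $t\in\mathbb R$.

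## 5 Special cases

### 5.1 Steady flows

Let $v\not\equiv0$ be smooth on $\mathbb R^3$, independent of $t$, and obey the NEC. In this subsection we need only

$$|v|=O(r^{-\alpha})\quad\text{for some }\alpha>\tfrac14 .$$

This includes every mass.

#### 5.1.1 Null energy along the flow

Where $v\neq0$, write $v=se$ with $s=|v|$, and put $h=\nabla\cdot e$. At a given point, apply (3.5) and (3.6) with the $z$-axis chosen along $e$. Then

$$p=s(e\cdot\nabla)e,\qquad q=\nabla_\perp s,\qquad \theta_\perp=sh,\qquad \nabla_\perp v_\perp=sB,$$

where $B$ is the transverse block of $\nabla e$.

We have $\theta=\partial_es+sh$. Differentiating $e\cdot\Pi e=-sh$ along $v$ gives

$$e\cdot(D_t\Pi)e=-s\,\partial_e(sh)-p\cdot(p+q).$$

With $\omega_e=\omega\cdot e$, equations (3.4)–(3.6) now yield

$$8\pi(\rho+e\cdot Te)=-s^2(\partial_eh+h^2-2\det B)-|p+q|^2-\tfrac12\omega_e^2. \tag{5.1}$$

The bracket is a divergence, because

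$$\nabla\cdot\big((e\cdot\nabla)e\big)=\partial_eh+\operatorname{tr}(B^2)=\partial_eh+h^2-2\det B .$$

Choose $0<\nu<2$ with $\alpha(\nu+2)>1$, and multiply (5.1) by $s^\nu$:

$$8\pi s^\nu(\rho+e\cdot Te)=-\nabla\cdot(s^{\nu+1}p)-s^\nu\left(|p|^2+|q|^2-\nu\,p\cdot q+\tfrac12\omega_e^2\right). \tag{5.2}$$

Near a zero of $v$ we have $\nabla e=O(1/s)$. The field $s^{\nu+1}p$ is therefore $O(s^{\nu+1})$, with derivative $O(s^\nu)$, and it extends by zero to a $C^1$ field on $\mathbb R^3$.

The left side of (5.2) is non-negative by the NEC. Integrate against $\chi^2$, where $\chi=1$ for $r\le R$, $\chi=0$ for $r\ge2R$, and $|\nabla\chi|\le2/R$. With $\gamma=1-\nu/2>0$,

$$\int\chi^2s^\nu\left[\gamma(|p|^2+|q|^2)+\tfrac12\omega_e^2\right]\le2\int\chi|\nabla\chi|\,s^{\nu+1}|p|\le\frac\gamma2\int\chi^2s^\nu|p|^2+\frac2\gamma\int|\nabla\chi|^2s^{\nu+2}.$$

The first term on the right can be absorbed on the left. The second is $O(R^{1-\alpha(\nu+2)})$, which tends to zero as $R\to\infty$. Thus, wherever $v\ne0$,

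$$p=q=0,\qquad \omega_e=0,\qquad \rho+e\cdot Te=0. \tag{5.3}$$

In particular $\omega=0$ on all of $\mathbb R^3$, and $v=\nabla\Phi$ for some function $\Phi$.

#### 5.1.2 Null energy across the flow

Let $\Sigma$ be a connected component of a level surface of $\Phi$ in $\{v\neq0\}$. Since $q=0$, the speed $s$ is a positive constant on $\Sigma$. Since $s\to0$ at infinity, $\Sigma$ is compact. Reversing time if necessary, we take $e$ to be its outward normal.

Since $p=0$, the flow lines are straight. Since $s$ is locally a function of $\Phi$, the parallel surfaces $\Sigma_\ell=\{x+\ell e(x):x\in\Sigma\}$ are again level surfaces, and $s=s(\ell)$ on them. Let $(\ell_-,\ell_+)$ be the maximal interval around $0$ on which $s(\ell)>0$.

If $\kappa_1,\kappa_2$ are the principal curvatures of $\Sigma$, the Gauss curvature of $\Sigma_\ell$ is

$$\mathcal G=\frac{\kappa_1\kappa_2}{(1+\ell\kappa_1)(1+\ell\kappa_2)} .$$

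The denominators stay positive on $(\ell_-,\ell_+)$, because $e$ is smooth there.

Put $\Psi=s^2/2$ and let primes denote $\partial_\ell$. Using $h'+h^2=2\mathcal G$, we find

$$8\pi\rho=h\Psi'+2\mathcal G\Psi,\qquad \nabla\cdot(\theta v)=\Psi''+3h\Psi'+4\mathcal G\Psi .$$

Add the NEC for two orthonormal tangential directions. By (5.3) this gives $3\rho+\operatorname{tr}T\ge0$. The trace of (3.4) then gives

$$0\le4\pi(3\rho+\operatorname{tr}T)=24\pi\rho-\nabla\cdot(\theta v)=2\mathcal G\Psi-\Psi''. \tag{5.4}$$

Let $\ell_*$ be a finite endpoint of the interval, and put $y=|\ell-\ell_*|$. Along each normal line, $\Psi=|v|^2/2$ vanishes at least quadratically at $y=0$.

Suppose that on some line at most one factor $1+\ell_*\kappa_i$ vanishes. Then $|\mathcal G|\le C/y$ for small $y$. Set

$$P=\sup_{0<y\le y_0}\Psi/y^2\in(0,\infty).$$

Integrating (5.4) twice gives $\Psi\le CPy^3/3$, and so $P\le CPy_0/3$. This is false for small $y_0$. Hence $\kappa_1=\kappa_2=-1/\ell_*$ at every point of $\Sigma$.

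A compact surface has a point where both principal curvatures are positive. It follows that $\ell_-$ is finite and $\ell_+=\infty$. So $\Sigma$ is a round sphere of radius $|\ell_-|$, and the $\Sigma_\ell$ fill all of space except its centre.

Finally write $\Psi=m(r)/r$. Then $\rho=m'/(4\pi r^2)$, and (5.4) reads $\rho'\le0$. Conversely, such a radial flow has $f=0$, radial pressure $-\rho$, and two equal tangential pressures, so (5.4) is the whole of the NEC.

**Theorem 2.** *A smooth time-independent flow on $\mathbb R^3$ with $|v|=O(r^{-\alpha})$, $\alpha>1/4$, obeys the NEC if and only if, about some centre,*

$$v=\pm\sqrt{2m(r)/r}\;\hat r$$

*with $m'(r)/r^2$ non-increasing. In particular, a steady flow of any mass that exerts a net force violates the NEC.*

### 5.2 Beams inside an expanding ball

#### 5.2.1 The background

We use a marginally bound Lemaître–Tolman–Bondi ball [12]. Fix $R,w>0$. Choose a smooth non-increasing function $\rho_1(\xi)$, equal to $1/(6\pi)$ for $\xi\le R$ and to zero for $\xi\ge(1+w)R$. Define

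$$m(\xi)=4\pi\int_0^\xi\rho_1(y)\,y^2\,dy,\qquad M=m(\infty)\le\tfrac29(1+w)^3R^3 .$$

Let the shell labelled $\xi$ have radius

$$r(t,\xi)=\left[\xi^{3/2}+\tfrac32\sqrt{2m}\,(t-1)\right]^{2/3}=\xi\left[1+\tfrac32\sqrt{2m/\xi^3}\,(t-1)\right]^{2/3}. \tag{5.5}$$

For $t\ge1$, the first form shows that $\partial_\xi r>0$. For $0<t\le1$ the second form does, because $m/\xi^3$ is non-increasing and at most $2/9$. Hence

$$v_0=(\partial_tr)\,\hat r=\sqrt{2m/r}\;\hat r$$

is a smooth flow for all $t>0$. Outside the ball it is exactly Schwarzschild, with mass $M$.

Its source is dust. Indeed $\omega=0$, and writing $v_0=gx$ gives $J=(D_tg+\tfrac32g^2)\,x_\perp=0$ for every choice of axis. Therefore $f=0$ and $T=0$, while $\rho=m'/(4\pi r^2\partial_\xi r)\ge0$.

In the *core* $r<Ra(t)$ we have

$$v_0=Hx,\qquad a=t^{2/3},\qquad H=\frac2{3t}.$$

#### 5.2.2 Force

Now take $v=v_0+u$, with $u$ supported inside the core. The flow $Hx$ contributes nothing to $p$, $q$ or $\omega_z$. Outside the support of $u$ the vorticity vanishes. By (4.2),

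$$F[v_0+u]=F[u]. \tag{5.6}$$

So the massive space-time exerts exactly the net force of the massless beam $u$. Its stress vanishes outside the support of $u$.

For the modified Alcubierre flows $u=u_z\hat z$ we still have $J=0$. In that case even the point-wise stress $T_{zz}=-3|\nabla_\perp u_z|^2/(32\pi)$ is unchanged.

#### 5.2.3 Energy conditions

Let $K_u,\theta_u,\Pi_u$ be built from $u$ alone, while $D_t$ still refers to the full flow. Since $2\dot H+3H^2=0$, equations (3.3) and (3.4) become, in the core,

$$8\pi\rho=3H^2+2H\theta_u+\sigma(K_u),\qquad 16\pi f=\nabla\times\nabla\times u, \tag{5.7}$$

$$8\pi T=D_t\Pi_u+(3H+\theta_u)\Pi_u+[K_u,\Omega]+\sigma(K_u)I. \tag{5.8}$$

Suppose that

$$\|\nabla u\|\le\frac H{12},\qquad \|D_t\nabla u\|\le\frac{H^2}{12},\qquad |\nabla\times\nabla\times u|\le\frac{H^2}{12}. \tag{5.9}$$

A symmetric $3\times3$ matrix $X$ satisfies

$$|\operatorname{tr}X|\le3\|X\|,\qquad |\sigma(X)|\le3\|X\|^2,\qquad \|X-(\operatorname{tr}X)I\|\le2\|X\|.$$

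It follows that

$$8\pi\rho\ge\tfrac{119}{48}H^2,\qquad 8\pi\|T\|\le\tfrac{107}{144}H^2,\qquad 16\pi|f|\le\tfrac1{12}H^2 .$$

Using $|\operatorname{tr}T|\le3\|T\|$ in (2.2), we get $8\pi\Delta\ge H^2/24$. Thus **(5.9) guarantees all four energy conditions everywhere.**

Any compactly supported flow meets (5.9) once its amplitude is reduced. Moreover, (5.5) gives $|v_0|^3\le4M/(3(t-1))$ for $t>1$. The background can therefore be made as weak as we like by switching the beam on late.

**Theorem 3.** *Let $u$ be any smooth flow with compact support in space-time. After a time translation, and for all sufficiently small $\varepsilon$, the flow $v_0+\varepsilon u$ obeys the NEC, WEC, SEC and DEC and exerts the force $\varepsilon^2F[u]$. One can arrange that $\sup|v|$ is arbitrarily small from the time the beam is switched on.*

This covers every tractor, pressor and stressor shape of [1] with compactly supported profile and envelope functions.

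## 6 Specific examples

We now remove the restriction to weak beams, and then test the bounds of Theorem 1. The first two examples use the axisymmetric flow

$$u_\perp=k(t,z)\,\nabla_\perp Y,\qquad u_z=b(t,z)\,Y,\qquad Y=Y_0\big(|x_\perp|/a(t)\big), \tag{6.1}$$

with a nonzero profile $Y_0\in C_c^\infty(0,\infty)$. Here $p=\partial_zk\,\nabla_\perp Y$, $q=b\,\nabla_\perp Y$ and $\omega_z=0$. Hence

$$F=\frac E{32\pi}(\partial_zk-b)(\partial_zk+3b),\qquad E=\int_{\mathbb R^2}|\nabla_\perp Y|^2\,dx\,dy. \tag{6.2}$$

The integral $E$ is scale invariant in two dimensions, so it does not depend on $t$.

### 6.1 A prescribed force

Let $F_0\in C_c^\infty((0,\infty)\times\mathbb R)$ be given, and fix $E=1+24\pi\max|F_0|$. Choose $k\in C_c^\infty((0,\infty)\times\mathbb R)$ with $\partial_zk=1$ on the support of $F_0$, and set

$$b=\frac{\partial_zk}{3}\left(1+2\sqrt{1-\frac{24\pi F_0}{E}}\right).$$

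This is smooth and compactly supported. Substitution in (6.2) gives $F=F_0$ at every $(t,z)$.

It remains to find a small profile with this value of $E$. Take an even bump function $\psi\not\equiv0$ supported in $(-1,1)$, and use $n$ concentric rings:

$$Y_0(\varrho)=\varepsilon_n\sum_{j=1}^n\psi(\varrho-2j),\qquad E=2\pi\varepsilon_n^2\,n(n+1)\int(\psi')^2 .$$

With $E$ fixed, $\varepsilon_n=O(1/n)$. The rings lie in $\varrho\ge1$, so each Cartesian derivative of the profile is $O(1/n)$ as well.

The only possible source of growth in (5.9) is the term $Hx\cdot\nabla$ in $D_t$, since $|x_\perp|$ is of order $n$. But

$$(\partial_t+Hx\cdot\nabla)(x_\perp/a)=0,$$

and $(t,z)$ ranges over a fixed compact set. So all three left-hand sides in (5.9) are $O(1/n)$, while $H$ is bounded below on the support.

Take $n$ large enough for (5.9) to hold. Then take $R$ large enough for the core to contain the beam. By (5.6) we obtain the main result.

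**Theorem 4.** *For every $F_0\in C_c^\infty((0,\infty)\times\mathbb R)$ there is a smooth axisymmetric metric of the form (3.1) on $(0,\infty)\times\mathbb R^3$ such that:*

- *its net force is exactly $F_0(t,z)$;*
- *it satisfies the NEC, WEC, SEC and DEC everywhere;*
- *it is exactly Schwarzschild outside a ball at each time;*
- *its stress $T_{ij}$ is confined to a compact region, outside which the source is dust or vacuum.*

### 6.2 A beam that never switches off

Fix $Y_0$, and choose $g_1,g_2\in C_c^\infty(\mathbb R)$ with $g_1'(0)=g_2(0)=1$. Let $\zeta(t)$ be smooth, equal to $0$ for $t\le\tfrac12$ and to $1$ for $t\ge1$. In (6.1) take

$$k=\varepsilon\zeta Ha^2g_1(z/a),\qquad b=\partial_zk\pm\varepsilon\zeta H^2a^2g_2(z/a).$$

Then

$$u=\varepsilon\zeta\left[Ha\,U_1(x/a)+H^2a^2\,U_2(x/a)\right],$$

where $U_1$ and $U_2$ are fixed compactly supported fields and $U_1$ is a gradient. For a large enough fixed $R$, the beam stays inside the core forever.

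Since $Ha=\tfrac23t^{-1/3}$ is bounded for $t\ge\tfrac12$, we have, uniformly in time,

$$\nabla u=O(\varepsilon H),\qquad D_t\nabla u=O(\varepsilon H^2),\qquad \nabla\times\nabla\times u=O(\varepsilon H^2).$$

The last estimate uses $\nabla\times U_1=0$. So (5.9) holds at all times once $\varepsilon$ is small.

For $t\ge1$, equation (6.2) gives

$$F(t,0)=\mp\frac{E\varepsilon^2}{32\pi}H^3a^3\,(4\pm3Ha),\qquad |F(t,0)|\ge\frac{E\varepsilon^2}{54\pi\,t}. \tag{6.3}$$

Here $\tau=t$ and $M$ is fixed. Both tractors and pressors therefore attain the decay rate in (4.6).

### 6.3 Beams that use the whole mass

To approach equality in (4.5), the stress must be nearly as large as the density throughout the ball. We arrange this with rapid one-dimensional oscillations, a device that goes back to Nash [14].

#### 6.3.1 Removing the flux

Consider the rescaling

$$v(t,x)\longmapsto\Lambda\,v(t,x/\Lambda). \tag{6.4}$$

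By (3.3) and (3.4), it leaves $\rho$ and $T$ unchanged at corresponding points and divides $f$ by $\Lambda$. It multiplies both $M$ and $\int F\,dz$ by $\Lambda^3$, and it takes dust to dust.

It is therefore enough to make $\rho-\|T\|$ and $\rho+\operatorname{tr}T$ strictly positive on a compact set containing the beam. A large $\Lambda$ then gives $\Delta>0$ there.

#### 6.3.2 An oscillating flow

Take $R=1$ and work at $t=1$, where the core density is $\rho_0=3H^2/(8\pi)=1/(6\pi)$. Put

$$e=\frac{\hat z+\hat x}{\sqrt2},\qquad \bar e=\frac{\hat z-\hat x}{\sqrt2},\qquad S=e\otimes\bar e+\bar e\otimes e=\hat z\otimes\hat z-\hat x\otimes\hat x .$$

Let $\alpha,\beta,\gamma_1,\gamma_2$ be smooth functions of $(x,\varphi)$. Assume they are compactly supported in the open unit ball in $x$, and 1-periodic with zero mean in $\varphi$. Write $\langle\cdot\rangle$ for this mean.

Let $W_1$ and $W_2$ be the zero-mean $\varphi$-primitives of $H(\alpha e+\beta\bar e)$ and $H^2(\gamma_1e+\gamma_2\bar e)$. At $t=1$ prescribe

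$$u=\lambda^{-1}W_1(x,\lambda e\cdot x),\qquad D_tu=\lambda^{-1}W_2(x,\lambda e\cdot x).$$

The second equation determines $\partial_tu$ at $t=1$, and we extend $u$ linearly in time.

Use the identity $D_t\nabla u=\nabla(D_tu)-(\nabla u)(HI+\nabla u)$. At $t=1$, up to uniform errors $O(1/\lambda)$,

$$\nabla u=H(\alpha e+\beta\bar e)\otimes e,$$

$$D_t\nabla u=H^2\big[\gamma_1e+\gamma_2\bar e-(1+\alpha)(\alpha e+\beta\bar e)\big]\otimes e .$$

To the same accuracy, (5.7) and (5.8) give

$$8\pi\rho/H^2=3+2\alpha-\tfrac14\beta^2, \tag{6.5}$$

$$8\pi T/H^2=-(\gamma_1+2\alpha)(I-e\otimes e)+\tfrac12(\gamma_2+2\beta-\alpha\beta)S+\tfrac12\beta^2(e\otimes e-\bar e\otimes\bar e)-\tfrac14\beta^2I. \tag{6.6}$$

The product $\alpha\beta$ can have a nonzero mean even when $\beta^2$ is negligible compared with the density. This mean will supply the force.

#### 6.3.3 Choice of profiles

Let $\mu(x)$ be any smooth function compactly supported in the open unit ball, with $\max|\mu|<1$. Put $\eta=\tfrac12(1-\max|\mu|)$. Let $\chi(x)$ be a cut-off with values in $[0,1]$, also compactly supported in that ball, and equal to one on the support of $\mu$.

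Take a bump function $\psi\ge0$ supported in $(0,1)$, with unit integral. Extend

$$\alpha_0(\varphi)=\eta\,\big(n\psi(n\varphi)-1\big),\qquad 0\le\varphi\le1,$$

periodically. Then $\langle\alpha_0\rangle=0$ and $\alpha_0\ge-\eta$. As $n\to\infty$,

$$N:=\langle\alpha_0^2\rangle=\eta^2\left(n\int\psi^2-1\right)\to\infty,\qquad |\alpha_0|\le CN,$$

with $C$ independent of $n$. Now choose

$$\alpha=\chi\alpha_0,\qquad \beta=-\frac{6\mu\alpha_0}N,\qquad \gamma_1=-2\alpha,$$

$$\gamma_2=\alpha\beta-2\beta+6\mu+\tfrac12\big(\beta^2-\langle\beta^2\rangle\big).$$

All four have zero mean, because $\langle\alpha\beta\rangle=-6\mu$. Since $\langle\beta^2\rangle=36\mu^2/N$, equation (6.6) becomes

$$8\pi T/H^2=\left(3\mu-\frac{9\mu^2}N\right)S+\beta^2L, \tag{6.7}$$

where

$$L=\tfrac14S+\tfrac12(e\otimes e-\bar e\otimes\bar e)-\tfrac14I .$$

This matrix satisfies $\|L\|\le1$, $\operatorname{tr}L=-\tfrac34$ and $L_{zz}=0$.

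#### 6.3.4 Energy conditions and force

We have $\beta^2\le36C|\alpha|/N$ and $|\alpha|\le\alpha+2\eta$. For large $n$, therefore, $\beta^2\le\alpha+2\eta$ and $9/N\le\eta$. Up to $O(1/\lambda)$, equations (6.5) and (6.7) give

$$8\pi(\rho-\|T\|)/H^2\ge3(1-|\mu|)+2\alpha-\tfrac54\beta^2-\eta\ge\eta,$$

$$8\pi(\rho+\operatorname{tr}T)/H^2=3+2\alpha-\beta^2\ge\tfrac32 .$$

Fix a large $n$ and then a large $\lambda$. Both quantities are positive on the support of the beam at $t=1$. By continuity they remain positive on a short time interval. The rescaling (6.4) then secures all four energy conditions on that interval.

Before rescaling, (6.7) also gives

$$T_{zz}(1,x)=\rho_0\left(\mu(x)-\frac{3\mu(x)^2}N\right)+O(1/\lambda). \tag{6.8}$$

So any stress pattern $\rho_0\mu$ can be approximated uniformly, up to the dilation (6.4). Patterns of mixed sign give stressor beams.

Finally, take $\mu$ close to $+1$, or to $-1$, on nearly all of the unit ball. Then $\int F\,dz=\int T_{zz}\,d^3x$ is as close as we like to $\pm\tfrac{4\pi}3\rho_0=\pm\tfrac29$. Meanwhile $M\le\tfrac29(1+w)^3$, and $w$ is arbitrarily small. Together with (6.3), this proves the following.

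**Theorem 5.** *The first two bounds of Theorem 1 are optimal in the following senses, even among flows that obey all four energy conditions and are exactly Schwarzschild outside a ball.*

1. *For each $\varepsilon>0$ and each sign, there is such a flow on an open time interval, with $M>0$ and $\pm\int F\,dz\ge(1-\varepsilon)M$.*
2. *For each sign, there is such a flow on $t>0$ with $\liminf_{t\to\infty}\big(\pm t\,F(t,0)\big)>0$.*

## 7 Discussion and conclusions

Tractor, pressor and stressor beams do not require exotic matter, even with unit lapse and flat slices. The no-go result of [1] stands under its own fall-off assumptions, which set the mass to zero. With positive mass, every compactly supported force history is compatible with all four energy conditions.

Three restrictions remain. In ordinary units,

$$\int|F|\,dz\le Mc^2\quad\text{(DEC)},\qquad |F|\,\tau\le3Mc\quad\text{(DEC and SEC)},$$

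and the NEC alone rules out every steady beam.

As in [1], the target is a test body and the source inside the beam is read off from the metric. We have given no equation of state for that source and no stability analysis. The beams of Theorem 4 are wide when they are strong, and the space-times have an initial singularity. Theorem 1 shows that the width, and a time interval bounded on at least one side, are forced by the energy conditions within this class of metrics.

The examples that nearly saturate (4.5) are short-lived and strongly gravitating, so weak beams may obey a stronger bound. We do not claim that the constant $3$ in the force bound of (4.6) is optimal. Whether a time-periodic beam can satisfy the DEC, while giving up the SEC, is left open.
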